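\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\ex}{ex}

\title{Complete partitions of extremal graphs and hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(r,H)$ be the least $k$ such that some $H$-free graph has a partition into $r$ pairwise adjacent parts of size at most $k$. Taranchuk and Timmons found optimally complete colorings of $C_4$-free polarity graphs and deduced that $f(r,C_4)\sim r^{1/3}$. We construct optimally complete, asymptotically extremal $H$-free graphs for every $H=K_{2,t+1}$ and for $H=K_{3,3}$, and show that $f(r,K_{2,t+1})\sim(r/t)^{1/3}$ and $f(r,K_{3,3})\sim r^{1/5}$. We also remove the logarithm from the Axenovich--Martin bound for every bipartite $H$ of diameter at most three that contains a cycle: if $\ex(n,H)=\Theta(n^\alpha)$, then $f(r,H)=\Theta(r^{2/\alpha-1})$, as they conjectured. Finally, we prove that the $d$-dimensional hypercube has achromatic number $(1+o(1))\sqrt{d2^d}$.
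\end{abstract}

\section{Introduction}

A vertex partition, or coloring, of a graph $G$ is \emph{complete} if there is an edge between every two parts. The pseudoachromatic number $\psi(G)$ is the largest number of parts in a complete partition. The achromatic number $\chi_a(G)$ is defined in the same way, with the parts required to be independent. Clearly
\begin{equation}\label{eq:trivial}
\binom{\chi_a(G)}2\le\binom{\psi(G)}2\le e(G).
\end{equation}
The graph $G$ is \emph{optimally complete} if equality holds throughout. A sequence of graphs with $e(G)\to\infty$ is \emph{almost optimally complete} if $\chi_a(G)\sim\sqrt{2e(G)}$.

For a family $\cH$ of graphs, let $f(r,\cH)$ be the least $k$ such that some $\cH$-free graph has a complete partition into $r$ parts of size at most $k$. Counting edges gives
\begin{equation}\label{eq:k0}
f(r,\cH)\ge k_0(r,\cH):=\min\Big\{k:\ex(rk,\cH)\ge\binom r2\Big\}.
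\end{equation}

\subsection{Previous results}

\paragraph{Sharp constants.}
Taranchuk and Timmons \cite{TT} proved that the unitary polarity graph of the biaffine plane of order $q^2$ is optimally complete, with achromatic number $q^3$. This graph is $C_4$-free and asymptotically extremal, and their coloring gives $f(r,C_4)\sim r^{1/3}$. They obtained analogues for $\{C_4,C_6\}$ and $\{C_4,C_6,C_8,C_{10}\}$ for infinitely many $r$.

For other complete bipartite graphs, the best bounds we know come from $f(r,K_{2,t+1})\le f(r,C_4)$ and from Byrne, Tait and Timmons \cite{BTT}:
\[
(t^{-1/3}-o(1))r^{1/3}\le f(r,K_{2,t+1})\le(\kappa_t+o(1))r^{1/3},
\qquad
f(r,K_{s,(s-1)!+1})\le(2+o(1))r^{1/(2s-1)}.
\]
Here $\kappa_t>t^{-1/3}$ for all $t\ge2$, and $\kappa_t\sim2t^{-1/3}$ as $t\to\infty$.

\paragraph{Orders of magnitude.}
Let $H$ be bipartite and not a forest. Axenovich and Martin \cite{AM} proved that if $\ex(n,H)=\Theta(n^\alpha)$, then
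\[
\Omega(r^{2/\alpha-1})\le f(r,H)\le O\big(r^{2/\alpha-1}\log^{1/\alpha}r\big).
\]
They conjectured that the logarithm can be removed, and more generally that \eqref{eq:k0} is tight up to a constant factor. The conjecture has been verified, by partitioning particular algebraic graphs, for $K_{2,t}$ \cite{AM} and for $K_{s,t}$ with $t>(s-1)!$, $C_6$, $C_{10}$ and $\theta_{3,4}$ \cite{BTT}. Here $\theta_{t,\ell}$ consists of $t$ internally disjoint paths of length $\ell$ with the same ends. The bound for general even cycles in \cite{BTT} also has a logarithmic factor.

\paragraph{Hypercubes.}
The cube $Q_d$ has $2e(Q_d)=d2^d$. Ahlswede, Bezrukov, Blokhuis, Metsch and Moorhouse \cite{ABBMM} and Roichman \cite{Roi} proved, respectively, that
\begin{equation}\label{eq:oldcube}
\psi(Q_d)\ge\Big(\frac1{\sqrt2}-o(1)\Big)\sqrt{d2^d},
\qquad
\chi_a(Q_d)\ge\Big(\frac1{4\sqrt2}-o(1)\Big)\sqrt{d2^d}.
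\end{equation}
We know of no later improvement; see \cite{Tim} for a recent account. The polarity graphs of \cite{TT} show that \eqref{eq:trivial} can be attained by sparse graphs of unbounded degree, but leave the case of the cube open.

\subsection{New results}

Our first theorem extends the $C_4$ result of \cite{TT}, which corresponds to $s=2$, $t=1$.

\begin{thm}\label{thm:sharp}
For fixed integers $s\ge2$ and $t\ge1$,
\begin{equation}\label{eq:sharp}
f\big(r,K_{s,(s-1)!\,t^{s-1}+1}\big)\le(1+o(1))\big(r/t^{s-1}\big)^{1/(2s-1)}.
\end{equation}
This is asymptotically sharp for $s=2$ and for $(s,t)=(3,1)$:
\[
f(r,K_{2,t+1})=(1+o(1))(r/t)^{1/3},\qquad f(r,K_{3,3})=(1+o(1))r^{1/5}.
\]
Moreover, if $H=K_{2,t+1}$ or $H=K_{3,3}$, then for all large $n$ there is an optimally complete $H$-free graph with $n$ vertices and $(1-o(1))\ex(n,H)$ edges.
\end{thm}

The second theorem needs no information about the structure of extremal graphs.

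\begin{thm}\label{thm:log}
Let $\cH$ be one of the following families:
\begin{itemize}
\item[(i)] $\{H\}$, where $H$ is a connected bipartite graph of diameter at most $3$ containing a cycle;
\item[(ii)] $\{C_8\}$ or $\{C_{10}\}$;
\item[(iii)] $\{C_4,C_6,\dots,C_{2\ell}\}$, where $\ell\ge2$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(a)] If $\ex(n,\cH)=\Omega(n^\alpha)$ with $1<\alpha<2$, then $f(r,\cH)=O(r^{2/\alpha-1})$. In particular, $\ex(n,\cH)=\Theta(n^\alpha)$ implies $f(r,\cH)=\Theta(r^{2/\alpha-1})$.
\item[(b)] With no assumption on $\ex(n,\cH)$, there is a constant $C$ such that $f(r,\cH)\le Ck_0(r,\cH)$ for infinitely many $r$.
\end{itemize}
\end{thm}

Case (i) includes $K_{s,t}$ for all $s,t\ge2$, the cube $Q_3$, and almost all balanced bipartite graphs. Known lower bounds on Tur\'an numbers now transfer with no logarithmic loss.

\begin{cor}\label{cor:examples}
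\leavevmode
\begin{itemize}
\item[(a)] There is $t_0(s)=9^{s+o(s)}$ such that $f(r,K_{s,t})=\Theta(r^{1/(2s-1)})$ for $s\ge2$ and $t\ge t_0(s)$.
\item[(b)] For $\ell\ge2$ and $t$ sufficiently large in terms of $\ell$, we have $f(r,\theta_{t,\ell})=\Theta(r^{(\ell-1)/(\ell+1)})$.
\item[(c)] For $\ell\ge2$, we have $f(r,\{C_4,\dots,C_{2\ell}\})=O(r^{(3\ell-5+\epsilon)/(3\ell-1+\epsilon)})$, where $\epsilon=0$ for odd $\ell$ and $\epsilon=1$ for even $\ell$.
\end{itemize}
\end{cor}

The third theorem closes the gap in \eqref{eq:oldcube}.

\begin{thm}\label{thm:cube}
The hypercubes are almost optimally complete. That is,
\[
\chi_a(Q_d)\sim\psi(Q_d)\sim\sqrt{d2^d}\qquad(d\to\infty).
\]
\end{thm}

We do not settle the Axenovich--Martin conjecture for every bipartite graph. For the families of Theorem~\ref{thm:log}, we obtain it for all $r$ when a Tur\'an exponent exists, and otherwise only for infinitely many $r$. Also, the graphs in Theorem~\ref{thm:sharp} are small modifications of norm graphs; we do not determine the achromatic number of the norm graphs themselves.

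The main tool, developed in Section~\ref{sec:detach}, shows that any sparse set of missing pairs of parts can be joined using few new vertices. We use it to prove Theorem~\ref{thm:log} in Section~\ref{sec:log} and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. Section~\ref{sec:cube}, on hypercubes, is independent of the others.

\section{Detachments with few vertices}\label{sec:detach}

All graphs are finite and simple, and $v(G)=|V(G)|$. Write $P\preceq G$ if there is a homomorphism $P\to G$ that maps distinct edges to distinct edges. This relation is transitive, and it holds when $P$ is a subgraph of $G$. A \emph{detachment} of $F$ is a graph $P$ with a homomorphism $P\to F$ that is bijective on edges. The fibers of a detachment of $K_r$ are independent sets with exactly one edge between any two.

In the next lemma we map two graphs at random to a common set and take part of their fiber product. Random maps to an extremal template are a known device in relative Tur\'an problems; see Foucaud, Krivelevich and Perarnau \cite{FKP} and Spiro and Verstra\"ete \cite{SV}.

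\begin{lem}\label{lem:overlay}
Let $F$ and $G$ each have $m\ge1$ edges. There is a graph $P$ with $P\preceq F$ and $P\preceq G$ such that
\[
e(P)\ge\frac m{2048},\qquad v(P)\le6144\,\frac{v(F)v(G)}{\sqrt m}.
\]
\end{lem}

\begin{proof}
Put $D=\lceil\sqrt m\,\rceil$ and $p=4D$, so that $16m\le p^2\le64m$. Split each vertex of $F$ of degree $d>D$ into $\lceil d/D\rceil$ vertices of degree at most $D$. This gives a detachment $F'$ of $F$ with maximum degree at most $D$ and
\[
v(F')\le v(F)+2m/D\le v(F)+2\sqrt m\le3v(F).
\]
Define $G'$ in the same way. Color all vertices of $F'$ and $G'$ independently and uniformly from $\{1,\dots,p\}$.

Fix colors $i<j$. For each of the $2m$ oriented edges $(x,y)$ of $F'$, let $A_{xy}$ be the event that $x$ has color $i$ and $y$ has color $j$. It has probability $p^{-2}$. Given $A_{xy}$, another event $A_{x'y'}$ can occur only if $x'=x$, or $y'=y$, or the two edges are disjoint. So the conditional probability that another one occurs is at most $2D/p+2m/p^2\le5/8$. Hence some edge of $F'$ has colors $\{i,j\}$ with probability at least
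\[
\frac{2m}{p^2}\cdot\frac38\ge\frac m{2p^2}.
\]
The same holds, independently, for $G'$.

The vertices of $P$ are the pairs $(x,u)\in V(F')\times V(G')$ in which $x$ and $u$ have the same color. Suppose the colors $i<j$ appear together on an edge of $F'$ and on an edge of $G'$. Choose one such $xy\in E(F')$ and one such $uw\in E(G')$, with $x$ and $u$ of color $i$, and join $(x,u)$ to $(y,w)$. These are all the edges of $P$. Both coordinate projections are homomorphisms. They are injective on edges, because different edges of $P$ carry different pairs of colors. Thus $P\preceq F$ and $P\preceq G$, and in particular $e(P)\le m$.

With $B=3v(F)v(G)/\sqrt m$, we have
\[
\E\,e(P)\ge\binom p2\frac{m^2}{4p^4}\ge\frac{m^2}{16p^2}\ge\frac m{1024},
\qquad
\E\,v(P)\le\frac{9v(F)v(G)}p\le B.
\]
So some outcome satisfies
\[
\frac{e(P)}m-\frac{v(P)}{2048B}\ge\frac1{2048}.
\]
For this outcome $e(P)\ge m/2048$, and $v(P)\le2048B$ because $e(P)\le m$.
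\end{proof}

Fix a family $\cH$ of connected graphs, each containing a cycle. Call $G$ \emph{strongly $\cH$-free} if no $H\in\cH$ satisfies $H\preceq G$. Such graphs are $\cH$-free. They include $K_2$ and are closed under disjoint unions. If $G$ is strongly $\cH$-free and $P\preceq G$, then so is $P$. We use three parameters:
\begin{itemize}
\item $\ex^*(n,\cH)$ is the largest number of edges in a strongly $\cH$-free graph on $n$ vertices;
\item $\nu(m)$ is the least number of vertices in a strongly $\cH$-free graph with at least $m$ edges;
\item $\sigma(F)$ is the least number of vertices in a strongly $\cH$-free detachment of $F$.
\end{itemize}
Keeping the $r$ smallest fibers in a detachment of $K_{2r}$ shows that
\begin{equation}\label{eq:half}
f(r,\cH)\le\sigma(K_{2r})/r.
\end{equation}

\begin{prop}\label{prop:sum}
There is an absolute constant $C_0$ such that, for every integer $I\ge0$ and every graph $F$ with at most $4^I$ edges,
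\[
\sigma(F)\le C_0\,v(F)\sum_{i=0}^I\frac{\nu(4^i)}{2^i}.
\]
\end{prop}

\begin{proof}
We remove the edges of $F$ in rounds. Suppose that $m\ge1$ edges remain, and let $i$ satisfy $4^{i-1}<m\le4^i$. Take a strongly $\cH$-free graph $G$ with $\nu(4^i)$ vertices and exactly $m$ edges. Apply Lemma~\ref{lem:overlay} to the remaining graph and $G$. The resulting graph $P$ is strongly $\cH$-free and has at most $12288\,v(F)\nu(4^i)/2^i$ vertices. Remove from $F$ the images of the edges of $P$.

Each such round removes more than $4^{i-1}/2048$ edges, so each value of $i$ occurs in at most $8192$ rounds. When no edge remains, the disjoint union of the graphs $P$ is a strongly $\cH$-free detachment of $F$ of the required size.
\end{proof}

\begin{thm}\label{thm:transfer}
Suppose that $\ex^*(n,\cH)=\Omega(n^\alpha)$ with $1<\alpha<2$. Then there is a constant $C$ such that every graph $F$ satisfies
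\[
\sigma(F)\le C\,v(F)\,e(F)^{1/\alpha-1/2}.
\]
In particular, $f(r,\cH)=O(r^{2/\alpha-1})$.
\end{thm}

\begin{proof}
We may assume $e(F)\ge1$. The hypothesis gives $\nu(4^i)/2^i=O(4^{i(1/\alpha-1/2)})$. Apply Proposition~\ref{prop:sum} with the least possible $I$, and sum the geometric series, whose ratio exceeds $1$ since $\alpha<2$. The last assertion follows from \eqref{eq:half}.
\end{proof}

\section{Removing the logarithm}\label{sec:log}

\begin{lem}\label{lem:strong}
For each family in Theorem~\ref{thm:log}, we have $\ex^*(n,\cH)\ge\ex(n,\cH)/8$.
\end{lem}

\begin{proof}
Take a bipartite $\cH$-free graph $G$ with $n$ vertices and at least $\ex(n,\cH)/2$ edges.

In case (i), suppose that $\phi:H\to G$ is a homomorphism that is injective on edges. Since $G$ is $H$-free, $\phi(x)=\phi(y)$ for some $x\ne y$. Since $G$ is bipartite, the distance between $x$ and $y$ in $H$ is even, so it equals $2$. If $z$ is a common neighbor, then the edges $xz$ and $yz$ have the same image, a contradiction. So $G$ is strongly $\cH$-free.

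If $C_j\preceq G$, then $G$ has a closed trail of length $j$, and the edges of this trail decompose into cycles. In case (iii), $G$ has no cycle of length at most $2\ell$, so it is strongly $\cH$-free.

In case (ii), write $\cH=\{C_{2\ell}\}$ with $\ell\in\{4,5\}$. K\"uhn and Osthus \cite{KO} proved that every bipartite $C_{2\ell}$-free graph $G$ has a $C_4$-free subgraph with at least $e(G)/(\ell-1)$ edges. All cycles of this subgraph have length at least $6$. A closed trail of length $2\ell<12$ in it would therefore be a single cycle $C_{2\ell}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Part (a) follows from Lemma~\ref{lem:strong}, Theorem~\ref{thm:transfer} and \eqref{eq:k0}.

For (b), put $b_i=\nu(4^i)/2^i$. Since $\cH$ contains a bipartite graph, the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} gives $\ex(n,\cH)=O(n^{2-1/s})$ for some $s$. Hence $b_i=\Omega(2^{i/(2s-1)})$. With $\eta=1/(2s)$, it follows that $2^{-\eta i}b_i\to\infty$. So there are infinitely many $I\ge2$ such that
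\[
b_i\le2^{-\eta(I-i)}b_I\qquad\text{for all }i\le I.
\]
For such an $I$, let $r=2^{I-1}$. By \eqref{eq:half} and Proposition~\ref{prop:sum},
\[
f(r,\cH)\le2C_0\sum_{i=0}^Ib_i=O(b_I)=O\big(\nu(4r^2)/r\big).
\]
By Lemma~\ref{lem:strong}, some strongly $\cH$-free graph on $rk_0(r,\cH)$ vertices has at least $\binom r2/8\ge r^2/32$ edges. Taking $128$ disjoint copies gives $\nu(4r^2)\le128\,rk_0(r,\cH)$, which proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Bukh \cite{Bukh} proved that $\ex(n,K_{s,t})=\Theta(n^{2-1/s})$ for $t\ge t_0(s)=9^{s+o(s)}$. Lazebnik, Ustimenko and Woldar \cite{LUW} constructed graphs of girth greater than $2\ell$ with $\Omega(n^{1+2/(3\ell-3+\epsilon)})$ edges. Theorem~\ref{thm:log}(a) now gives (a) and (c).

The lower bound in (b) follows from \eqref{eq:k0} and the bound $\ex(n,\theta_{t,\ell})=O(n^{1+1/\ell})$ of Faudree and Simonovits \cite{FS}. For the upper bound we use a theorem of Conlon \cite{Con}: there is $T=T(\ell)$ such that, for every $n$, some $n$-vertex graph with $\Omega(n^{1+1/\ell})$ edges has at most $T$ paths of length $\ell$ between any two vertices. By repeatedly deleting vertices of small degree, we lose $O(n)$ edges and may assume that the minimum degree is at least $\ell^2+2$.

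Fix an edge $xy$. Greedily choose paths $W_1,\dots,W_\ell$ of length $\ell$ that start at $y$, avoid $x$, and are disjoint apart from $y$. A cycle of length at most $\ell$ through $xy$ meets some $W_i$ only in $y$. Delete $xy$ from the cycle, and extend the resulting $x$--$y$ path along $W_i$ to length $\ell$. The new path determines the cycle, starts at $x$, and has one of at most $\ell^2$ possible last vertices. So $xy$ lies on at most $T\ell^2$ cycles of length at most $\ell$.

We can therefore greedily keep a $1/(T\ell^3+1)$ fraction of the edges so that no two lie on a common cycle of length at most $\ell$. The resulting graph has girth greater than $\ell$, so each of its trails of length $\ell$ is a path. Hence it is strongly $\theta_{t,\ell}$-free for $t>T$. Apply Theorem~\ref{thm:transfer} with $\alpha=1+1/\ell$.
\end{proof}

\section{Sharp constants}\label{sec:sharp}

The constructions in \cite{AM,BTT} partition the two sides of a bipartite graph using two complementary subsets of a group. Passing to a bipartite graph costs a factor of two. To avoid this, we use many subsets of a cyclic group, any two of which are almost complementary. Call a sum $A+B$ \emph{direct} if $|A+B|=|A||B|$.

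\begin{lem}\label{lem:cyclic}
Fix $M\ge1$. For every large $N$ there are sets $A_0,\dots,A_M\subseteq\Z_N$, all of the same size $k=\sqrt N-O_M(N^{1/4})$, such that $A_i+A_j$ is direct whenever $i\ne j$.
\end{lem}

\begin{proof}
Fix positive integers $c_0<\dots<c_M$ such that $c_j-c_i$ divides $c_i$ for all $i<j$. (Sets of this kind were used by Heath-Brown \cite{HB}.) They exist by induction: if $c_0,\dots,c_j$ have this property and have product $P$, then $P,P+c_0,\dots,P+c_j$ also have it. From now on let $P=c_0\cdots c_M$. All implied constants depend only on $M$.

We first find integers $a,b,\rho$ with
\begin{equation}\label{eq:factor}
N=ab+\rho,\quad a\equiv1\ (\mathrm{mod}\ P),\quad P\mid\rho,\quad
a,b=\sqrt N+O(N^{1/4}),\quad\rho=O(N^{1/4}).
\end{equation}
Choose $a',b'\in[\sqrt N,\sqrt N+P)$ with $a'\equiv1$ and $b'\equiv N\pmod P$, and put
\[
g(h)=(a'+hP)(b'-hP)=a'b'+hP(b'-a')-h^2P^2.
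\]
Since $0\le g(0)-N=O(\sqrt N)$, the least integer $h\ge0$ with $g(h)\le N$ is $O(N^{1/4})$. If $h=0$, then $g(h)=N$. Otherwise $0\le N-g(h)<g(h-1)-g(h)=O(N^{1/4})$. So $a=a'+hP$, $b=b'-hP$ and $\rho=N-g(h)$ satisfy \eqref{eq:factor}.

Put $a_i=a+c_i$, and fix $i<j$. A common divisor of $a_i$ and $a_j$ divides $c_j-c_i$, and hence $c_i$. Since $a_i\equiv1\pmod{c_i}$, we get $\gcd(a_i,a_j)=1$. The number
\[
N-a_i(b-c_i)=\rho+c_i(a-b+c_i)
\]
is $O(N^{1/4})$ and is divisible by $c_i$. It therefore equals $v(c_j-c_i)$ for an integer $v=O(N^{1/4})$. With $u=b-c_i-v=\sqrt N+O(N^{1/4})$, this says that
\[
ua_i+va_j=N.
\]

Now suppose that $xa_i+ya_j=zN$ for integers $x,y,z$ with $(x,y)\ne(0,0)$. Then $(x-zu)a_i+(y-zv)a_j=0$. By coprimality there is an integer $w$ with
\[
(x,y)=z(u,v)+w(a_j,-a_i)=\sqrt N\,(z+w,-w)+O\big(N^{1/4}(|z|+|w|)\big).
\]
Let $\mu=\max(|z+w|,|w|)$. Then $\mu\ge1$ and $|z|+|w|\le3\mu$. So for a suitable $C=C(M)$ and all large $N$,
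\[
\max(|x|,|y|)\ge\mu\big(\sqrt N-CN^{1/4}\big)\ge k:=\big\lfloor\sqrt N-CN^{1/4}\big\rfloor.
\]
Hence $(x,y)\mapsto xa_i+ya_j \bmod N$ is injective on $\{0,\dots,k-1\}^2$. The sets $A_i=\{xa_i\bmod N:0\le x<k\}$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $H=K_{s,(s-1)!\,t^{s-1}+1}$ and $\gamma=1/(2s-1)$. Let $q\equiv1\pmod t$ be a large prime, and let $T$ be the subgroup of order $t$ in $\F_q^*$. Put $Q=q^{s-1}$ and $N=(q-1)/t$, and let $\mathrm{Nm}:\F_Q\to\F_q$ be the norm. Consider the graph on $\F_Q\times(\F_q^*/T)$ in which $(x,aT)$ and $(y,bT)$ are adjacent when
\[
x\ne y\quad\text{and}\quad\mathrm{Nm}(x+y)\in abT.
\]
This graph is $H$-free, by F\"uredi \cite{Fur1} for $s=2$ and by Alon, R\'onyai and Szab\'o \cite{ARS} in general; see also \cite[Section 3.1]{BTT}. In particular $\ex(n,H)=\Omega(n^{2-1/s})$. By Lemma~\ref{lem:strong} and Theorem~\ref{thm:transfer}, there is $C=C(s,t)$ such that every graph $F$ has an $H$-free detachment with at most
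\begin{equation}\label{eq:repair}
C\,v(F)\,e(F)^{\gamma/2}
\end{equation}
vertices.

Identify $\F_q^*/T$ with $\Z_N$, written additively. For $x\ne\pm y$, the edges between $\{x\}\times\Z_N$ and $\{y\}\times\Z_N$ form a perfect matching: there is $c_{xy}\in\Z_N$ such that $(x,a)$ is joined to $(y,b)$ exactly when $a+b=c_{xy}$.

\medskip\noindent\emph{Joining most pairs.}
Fix a large integer $M$. Below, $o(1)$ refers to $q\to\infty$ with $M$ fixed. Take $A_0,\dots,A_M$ and $k$ from Lemma~\ref{lem:cyclic}. Give each $x\in\F_Q$ a type $i(x)\in\{1,\dots,M\}$, using the types as equally as possible. Define classes
\[
V_{x,a}=\{x\}\times(a+A_{i(x)})\qquad(x\in\F_Q,\ a\in A_0).
\]
Since $A_0+A_{i(x)}$ is direct, the classes are disjoint, and they cover $k^2=(1-o(1))N$ vertices of each set $\{x\}\times\Z_N$. Each class has size $k$, and the number of classes is
\begin{equation}\label{eq:R}
R=Qk=(1+o(1))\,t^{s-1}k^{2s-1}=(1+o(1))\,t^{-1/2}q^{s-1/2}.
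\end{equation}
Let $G_0$ be the subgraph on the union of the classes consisting of the edges whose ends have different types.

An edge of $G_0$ between $V_{x,a}$ and $V_{y,b}$ corresponds to a representation of $c_{xy}-a-b$ in the direct sum $A_{i(x)}+A_{i(y)}$. So $G_0$ has at most one edge between any two classes. If $x\ne\pm y$ have different types, then $G_0$ keeps at least $N-2(N-k^2)=(1-o(1))k^2$ edges of the corresponding matching. There are $(1-1/M-o(1))Q^2/2$ such pairs $\{x,y\}$. Therefore
\[
e(G_0)\ge(1-1/M-o(1))R^2/2.
\]

\medskip\noindent\emph{Joining the remaining pairs.}
Let $F$ be the graph whose vertices are the $R$ classes and whose edges are the pairs not joined in $G_0$. For large $q$ we have $e(F)\le R^2/M$. By \eqref{eq:repair} and \eqref{eq:R}, $F$ has an $H$-free detachment $G_1$ with
\[
v(G_1)\le CM^{-\gamma/2}R^{1+\gamma}\le\delta^2Rk,
\]
where $\delta=C'M^{-\gamma/4}$ and $C'$ depends only on $s$ and $t$. We take $M$ large enough that $\delta<1$.

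Form the disjoint union of $G_0$ and $G_1$, and add each vertex of $G_1$ to the class to which it maps. The union is $H$-free because $H$ is connected, and every two classes are now joined. At most $\delta R$ classes receive more than $\delta k$ new vertices. Discarding them gives
\[
f(r,H)\le(1+\delta)k\qquad\text{whenever }r\le(1-\delta)R.
\]

By the prime number theorem in arithmetic progressions, the ratio of consecutive primes congruent to $1$ modulo $t$ tends to $1$. So for large $r$ we can choose $q$ with $r\le(1-\delta)R=(1+o(1))r$. Then \eqref{eq:R} gives
\[
f(r,H)\le(1+o(1))\frac{1+\delta}{(1-\delta)^\gamma}\Big(\frac r{t^{s-1}}\Big)^{\gamma}.
\]
Since $\delta\to0$ as $M\to\infty$, this proves \eqref{eq:sharp}.

\medskip\noindent\emph{Sharpness.}
It is known \cite{KST,Fur1,Brown,Fur2} that
\[
\ex(n,K_{2,t+1})\sim\tfrac12\sqrt t\,n^{3/2},\qquad\ex(n,K_{3,3})\sim\tfrac12n^{5/3}.
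\]
By \eqref{eq:k0}, these give $f(r,K_{2,t+1})\ge(1-o(1))(r/t)^{1/3}$ and $f(r,K_{3,3})\ge(1-o(1))r^{1/5}$.

Finally, let $H$ be one of these graphs, and given $n$, take the largest $r$ with $rf(r,H)\le n$. The formulas just proved give $r^2\sim\sqrt t\,n^{3/2}$ and $r^2\sim n^{5/3}$, respectively. In both cases $\binom r2\sim\ex(n,H)$. Take a partitioned graph attaining $f(r,H)$. Keep exactly one edge between each two parts and none inside a part, and add isolated vertices to reach order $n$. The result is $H$-free, has $\binom r2$ edges, and has achromatic number $r$.
\end{proof}

\section{Hypercubes}\label{sec:cube}

We first map a large cube onto a blow-up of a cube of bounded dimension, wasting few edges. We then combine many such maps using a graph decomposition.

Let $Q_h[\tau]$ be the graph on $\F_2^h\times X$, where $|X|=\tau$, in which two vertices are adjacent when their first coordinates are adjacent in $Q_h$. Unit vectors are denoted $\mathbf e_i$. The map $\omega$ below is the usual syndrome map of a Hamming code, summed over blocks of coordinates.

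\begin{lem}\label{lem:blowup}
Let $h,m\ge1$ and $D\ge h2^m$ be integers with $D-h+m$ even, and put $\tau=2^{(D-h+m)/2}$. There is a homomorphism $Q_D\to Q_h[\tau]$ that is surjective on edges.
\end{lem}

\begin{proof}
Divide the $D$ coordinates into $h$ blocks, each of size at least $2^m$. Define a linear map $\pi:\F_2^D\to\F_2^h$ by $\pi(\mathbf e_p)=\mathbf e_i$ for $p$ in block $i$. Choose a linear map $\omega:\F_2^D\to\F_2^m$ that takes every value of $\F_2^m$ on the unit vectors of each block. The image of $(\pi,\omega)$ contains every pair $(\mathbf e_i,\lambda)$, so $(\pi,\omega)$ is surjective. With $n=(D-h-m)/2$, it extends to a linear isomorphism
\[
(\pi,\omega,y,z):\F_2^D\to\F_2^h\times\F_2^m\times\F_2^n\times\F_2^n.
\]
Take $X=\F_2^m\times\F_2^n$, which has size $\tau$, and define
\[
\phi(x)=\begin{cases}
(\pi(x);\omega(x),y(x))&\text{if $\pi(x)$ has even weight},\\
(\pi(x);\omega(x),z(x))&\text{if $\pi(x)$ has odd weight}.
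\end{cases}
\]
This is a homomorphism, since $\pi$ is a homomorphism from $Q_D$ to $Q_h$.

Every edge of $Q_h[\tau]$ joins some $(v;\lambda,\eta)$, with $v$ of even weight, to some $(v+\mathbf e_i;\lambda',\zeta)$. Choose $p$ in block $i$ with $\omega(\mathbf e_p)=\lambda+\lambda'$. Let $x$ satisfy
\[
(\pi,\omega,y,z)(x)=(v,\lambda,\eta,\zeta+z(\mathbf e_p)).
\]
Then $\phi(x)=(v;\lambda,\eta)$ and $\phi(x+\mathbf e_p)=(v+\mathbf e_i;\lambda',\zeta)$.
\end{proof}

We use two published results.
\begin{itemize}
\item Wilson \cite{Wil}: for a fixed graph $B$ with at least one edge and every sufficiently large $R\equiv1\pmod{2e(B)}$, the edges of $K_R$ can be partitioned into copies of $B$.
\item Roichman \cite{Roi}: there is $c>0$ such that $\chi_a(Q_D)\ge c\sqrt{D2^D}$ for all large $D$.
\end{itemize}
We also use the standard fact that a proper complete coloring of an induced subgraph extends to one of the whole graph, possibly with more colors. Indeed, give each further vertex an existing color absent from its neighborhood if there is one, and a new color otherwise.

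\begin{proof}[Proof of Theorem~\ref{thm:cube}]
By \eqref{eq:trivial}, it is enough to prove the lower bound on $\chi_a(Q_d)$. Fix $0<\varepsilon<1/4$. Choose an integer $h_0\ge2/\varepsilon$ with $2^{-h_0}\le c^2$. Let $j$ be a fixed integer, sufficiently large in terms of $\varepsilon$ and $h_0$. Let $d$ be large, and put $D=d-j$.

\medskip\noindent\emph{Parameters.}
Choose $m\ge1$ with $h_0+1\le D/2^m<2h_0+2$. Choose $h\in\{\lfloor D/2^m\rfloor-1,\lfloor D/2^m\rfloor\}$ so that $D-h+m$ is even. Then
\[
h_0\le h\le2h_0+1,\qquad(1-\varepsilon)D\le D-2^{m+1}\le h2^m\le D.
\]
Put $\tau=2^{(D-h+m)/2}$. Since $\tau^2\le2^{-h_0}D2^D\le c^2D2^D$, Roichman's bound shows that some induced subgraph of $Q_D$ has a proper complete coloring with exactly $\tau$ colors.

Note that $2e(Q_h)=h2^h$. Let $R$ be the largest integer with $R\equiv1\pmod{h2^h}$ and $R^2\le(1-\varepsilon)h2^{h+j}$. There are only finitely many possible values of $h$, and $R=\Theta(2^{j/2})$ for each. So we may choose $j$, independently of $d$, such that Wilson's theorem applies to $Q_h$ and $K_R$, and
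\begin{equation}\label{eq:j}
R^2\ge(1-2\varepsilon)h2^{h+j},\qquad R+j2^hR<\varepsilon2^j.
\end{equation}

\medskip\noindent\emph{Assigning subcubes.}
Partition the edges of $K_R$ into $L=R(R-1)/(h2^h)\le(1-\varepsilon)2^j$ copies of $Q_h$. Call these copies, together with the $R$ single vertices of $K_R$, \emph{pieces}. A vertex of $K_R$ lies in $(R-1)/h+1\le R$ pieces. So each piece shares a vertex with at most $2^hR$ other pieces.

Assign to the pieces $B$ distinct vertices $w(B)$ of $Q_j$, so that pieces sharing a vertex receive nonadjacent vertices. This can be done greedily: by \eqref{eq:j}, at each step at most $L+R+j2^hR<2^j$ choices are excluded. View $V(Q_d)$ as $\F_2^j\times\F_2^D$, and give the piece $B$ the subcube $\{w(B)\}\times\F_2^D$.

\medskip\noindent\emph{Coloring.}
The set of colors is $V(K_R)\times X$, where $|X|=\tau$. The subcube of $B$ will use only colors in $V(B)\times X$.
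\begin{itemize}
\item If $B$ is a copy of $Q_h$, color its subcube by Lemma~\ref{lem:blowup}. This coloring is proper, and it joins the colors $(u,x)$ and $(u',x')$ for all $uu'\in E(B)$ and all $x,x'\in X$.
\item If $B$ is a single vertex $u$, give an induced subgraph of its subcube a proper complete coloring with the colors $\{u\}\times X$.
\end{itemize}
Leave all other vertices uncolored. Every two distinct colors are now joined by an edge. If an edge runs between the subcubes of two different pieces, then these pieces are vertex-disjoint, so they use disjoint sets of colors. Hence we have a proper complete coloring of an induced subgraph of $Q_d$ with $R\tau$ colors. By \eqref{eq:j},
\[
\chi_a(Q_d)^2\ge R^2\tau^2\ge(1-2\varepsilon)\,h2^{h+j}\,2^{D-h+m}
=(1-2\varepsilon)\,h2^m\,2^d\ge(1-2\varepsilon)(1-\varepsilon)(d-j)2^d.
\]
Let $d\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

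\end{document}
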